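\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Binary projective geometries are exponentially uncommon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The projective geometry of rank $r$ over $\F_2$ has $d=2^r-1$ points, and a random 2-coloring of a large binary space makes a proportion of about $2^{1-d}$ of its instances monochromatic. We construct colorings in which this proportion is at most $2^{-(\gamma-o(1))d}$, where $\gamma=2\log(8/3)/\log 6=1.0948\ldots$. This raises the probabilistic lower bound for the diagonal vector space Ramsey number from $(1-o(1))2^r/r$ to $(\gamma-o(1))2^r/r$. It is the counterpart for binary matroids of an exponential improvement to the lower bound for diagonal Ramsey numbers of graphs. We obtain the same improvement over every finite field of even order.
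\end{abstract}

\maketitle

\section{Introduction}

Let $c_r$ be the limit, as $n\to\infty$, of the least possible density of monochromatic copies of $K_r$ in a 2-coloring of the edges of $K_n$. Coloring at random shows that $c_r\le 2^{1-\binom r2}$. Goodman's theorem \cite{goodman} gives equality for $r=3$, and Erd\H{o}s \cite{erdos62} expected equality for all $r$. Thomason \cite{thomason} showed that it fails for every $r\ge4$, and Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{jst} went on to beat the random coloring for every graph that contains $K_4$.

It is much less clear \emph{by how much} the random coloring can be beaten. As far as we know, all constructions for $K_r$ save only a bounded factor. A bound of the form $c_r\le 2^{-(1+c)\binom r2}$ with a fixed $c>0$ would give, by sampling, an exponential improvement to the lower bound of Erd\H{o}s \cite{erdos47} for diagonal Ramsey numbers. Such improvements have recently been found away from the diagonal \cite{msx,bradac}, but the diagonal problem remains open.

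Saad and Wolf \cite{saad-wolf} initiated the systematic study of the corresponding questions for linear configurations in Abelian groups. Building on work of Gowers \cite{gowers} and Wolf \cite{wolf}, Versteegen \cite{versteegen} proved an arithmetic version of the theorem from \cite{jst}: random colorings are not optimal for any system of distinct forms containing a 4-term arithmetic progression, both in $\F_p^n$ with $p\ge5$ and $n$ large and in $\Z_p$ with $p$ large. The vector space case was found independently by Kam\v{c}ev, Liebenau and Morrison \cite{klm}. These proofs perturb the random coloring slightly, and the resulting savings are small.

In this paper we study the size of the saving for the configurations that play the part of cliques over a finite field, namely the projective geometries. For them, the theorem of Bose and Burton \cite{bose-burton} takes the place of Tur\'an's theorem, and a special case of the theorem of Graham, Leeb and Rothschild \cite{glr} takes the place of Ramsey's theorem. The latter guarantees the existence of the \emph{vector space Ramsey number} $R_q(r;k)$, the least $n$ such that every $k$-coloring of the 1-dimensional subspaces of $\F_q^n$ is constant on some $r$-dimensional subspace. A random coloring gives
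\begin{equation}\label{eq:random}
R_2(r;2)\ge (1-o(1))\frac{2^r}{r},
\end{equation}
and the local lemma affects only the error term. To our knowledge, \eqref{eq:random} was asymptotically the best available lower bound. We refer to Frederickson and Yepremyan \cite{fy} for a discussion, to \cite{fy,bk} for upper bounds, which are far larger, and to \cite{bcr,ft} for lower bounds when $r$ is fixed and $k$ grows. The following question is thus the arithmetic form of the problem above.

\begin{question}\label{qu:main}
For projective geometries, can the random 2-coloring be beaten by a factor that is exponential in the number of points?
\end{question}

We show that the answer is yes in characteristic 2. To state our results, fix a prime power $q$ and an integer $r\ge2$. Let $I_r\subset\F_q^r$ contain exactly one non-zero vector from each 1-dimensional subspace, and write
\[
d=|I_r|=\frac{q^r-1}{q-1}.
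\]

\begin{definition}[Projective geometries and their multiplicity]
The \emph{projective geometry} $\Pi_r$ is the system of the $d$ linear forms $\phi_v(x)=v_1x_1+\dots+v_rx_r$, where $v\in I_r$ and $x\in(\F_q^n)^r$. The \emph{arithmetic multiplicity} of $\Pi_r$ in a set $A\subseteq\F_q^n$ is
\[
t_{\Pi_r}(A)=\E_{x\in(\F_q^n)^r}\prod_{v\in I_r}1_A(\phi_v(x)).
\]
We say that $\Pi_r$ is \emph{common} in $\F_q^n$ if $t_{\Pi_r}(A)+t_{\Pi_r}(A^C)\ge2^{1-d}$ for all $A$, and \emph{uncommon} otherwise.
\end{definition}

Over $\F_2$, the forms of $\Pi_r$ are the non-empty subset sums of $x_1,\dots,x_r$. So $\Pi_r$ is an $r$-dimensional cube with one vertex pinned at the origin and then deleted. By contrast, the full unpinned cube is common by the monotonicity of the Gowers norms, and the unpinned 3-cube with a deleted vertex is common by \cite{versteegen}. Throughout, we set
\[
\gamma=\frac{2\log(8/3)}{\log6}=1.0948\ldots.
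\]

\begin{theorem}\label{thm:binary}
Let $q=2$ and $\e>0$. For all sufficiently large $r$ and all $n\ge3d$, there is a set $A\subseteq\F_2^n$ with
\[
t_{\Pi_r}(A)=0\qquad\text{and}\qquad t_{\Pi_r}(A^C)\le2^{-(\gamma-\e)d}.
\]
\end{theorem}

For large $r$, the density of monochromatic instances can therefore be as low as $0.469^d$, against $2\cdot0.5^d$ for the random coloring. Moreover, one of the two colors contains no instance at all.

\begin{corollary}\label{cor:binary}
As $r\to\infty$, we have $R_2(r;2)\ge(\gamma-o(1))\,2^r/r$.
\end{corollary}

The dimension $n$ corresponds to the logarithm of the number of vertices of a graph. Where the random coloring avoids monochromatic copies of $\Pi_r$ in a space with $N$ points, Corollary~\ref{cor:binary} does so in a space with $N^{1.09}$ points. Both statements extend to other fields of characteristic 2 and to more colors. We call a coloring of $\F_q^n$ \emph{projective} if it is invariant under multiplication by non-zero scalars.

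\begin{theorem}\label{thm:even}
Let $q$ be a power of $2$ and let $\e>0$. For all sufficiently large $r$, all $k\ge2$ and all $n\ge3kd$, there is a projective coloring of $\F_q^n$ with color classes $A_1,\dots,A_k$ such that
\[
t_{\Pi_r}(A_1)=\dots=t_{\Pi_r}(A_{k-1})=0\qquad\text{and}\qquad t_{\Pi_r}(A_k)\le2^{-(\gamma-\e)(k-1)d}.
\]
\end{theorem}

\begin{corollary}\label{cor:even}
Let $q$ be a power of $2$. As $r\to\infty$, uniformly in $k\ge2$,
\[
R_q(r;k)\ge(\gamma-o(1))\,\frac{(k-1)(q^r-1)}{(q-1)\,r\log_2q}.
\]
\end{corollary}

Our coloring is given by a fixed quadratic form in four random polynomials of degree about $r/2$. A parity argument of Chevalley--Warning type excludes the geometry from one color, and the quadratic form makes that color the larger one. Quadratic forms over $\F_2$ are also behind Thomason's colorings \cite{thomason}. The general plan of excluding cliques from one color algebraically and counting them in another appears in work of Conlon and Ferber \cite{conlon-ferber} and of Brada\v{c} \cite{bradac}. To carry out the count we use two results from coding theory. One is the theorem of Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke \cite{kkmpsu} that doubly transitive codes achieve capacity on the erasure channel. The other is an inequality of Samorodnitsky \cite{sam19,sam20}, extended to larger alphabets by Abawonse, H\k{a}z{\l}a and O'Donnell \cite{aho}. We prove the special cases that we need, so that the only substantial result we quote is the sharp threshold theorem of Friedgut and Kalai \cite{fk}.

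Our results do not determine the order of growth of $R_2(r;2)$, and they leave the problem for graphs open.

Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:binary} we describe the construction and prove Theorem~\ref{thm:binary} and Corollary~\ref{cor:binary}. Section~\ref{sec:even} adapts it to prove Theorem~\ref{thm:even} and Corollary~\ref{cor:even}. In Section~\ref{sec:limits} we discuss the limits of the method.

\section{Preliminaries}\label{sec:prelim}

A \emph{$p$-random subset} of a finite set contains each element independently with probability $p$. For a function $f$ on $\F_2^m$ we write $\hat f(\xi)=\E_yf(y)(-1)^{\xi\cdot y}$, so that $f(y)=\sum_\xi\hat f(\xi)(-1)^{\xi\cdot y}$.

\subsection{From multiplicities to Ramsey numbers}
Both corollaries follow from the theorems by a standard sampling argument.

\begin{lemma}\label{lem:sampling}
Let $A_1,\dots,A_k$ be the classes of a projective coloring of $\F_q^N$, and let $\mu=\sum_it_{\Pi_r}(A_i)$. If $q^{rn}\mu\le1$, then $R_q(r;k)>n$.
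\end{lemma}

\begin{proof}
Pull the coloring back along a uniformly random linear map $\F_q^n\to\F_q^N$. The result is a coloring of the 1-dimensional subspaces of $\F_q^n$. A basis of a given $r$-dimensional subspace is sent to a uniformly random element of $(\F_q^N)^r$, so the subspace is monochromatic with probability $\mu$. There are fewer than $q^{rn}$ such subspaces, so the expected number of monochromatic ones is less than 1.
\end{proof}

\subsection{Polynomials over $\F_2$}
Let $V$ be a vector space of dimension $m$ over $\F_2$. After choosing a basis, each function $V\to\F_2$ is given by a unique multilinear polynomial, whose degree we call the \emph{degree} of the function. It does not depend on the basis and does not increase under composition with a linear map. The degree of a product is at most the sum of the degrees of the factors. A monomial that omits one of the variables takes the value 1 an even number of times, and hence
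\begin{equation}\label{eq:parity}
\sum_{x\in V}P(x)=0\qquad\text{whenever }\deg P<m.
\end{equation}

Now let $q$ be a power of 2 and let $V$ be a vector space over $\F_q$. We write $\Pol_e(V)$ for the space of functions $a\colon V\to\F_2$ that have degree at most $e$ when $V$ is viewed as a vector space over $\F_2$, vanish at $0$, and satisfy $a(cx)=a(x)$ for all $c\in\F_q\setminus\{0\}$ and $x\in V$. The last condition is empty for $q=2$.

\begin{lemma}\label{lem:restriction}
Let $L\colon\F_q^r\to\F_q^n$ be an injective linear map. If $a$ is uniformly distributed in $\Pol_e(\F_q^n)$, then $a\circ L$ is uniformly distributed in $\Pol_e(\F_q^r)$.
\end{lemma}

\begin{proof}
The map $a\mapsto a\circ L$ from $\Pol_e(\F_q^n)$ to $\Pol_e(\F_q^r)$ is linear over $\F_2$. It is surjective, because $b$ is the image of $b\circ L'$ for any $\F_q$-linear left inverse $L'$ of $L$.
\end{proof}

\subsection{Doubly transitive codes}
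A \emph{code} is a linear subspace $C\subseteq\F_2^I$, where $I$ is a finite set, and $|I|$ is its \emph{length}. We call $C$ \emph{doubly transitive} if it is preserved by a doubly transitive group of permutations of $I$. The dual code is denoted by $C^\perp$. For a code $D$ and a set of coordinates $S$, we let $D_S=\{u\in D:\supp u\subseteq S\}$. Thus $(C^\perp)_S$ is the space of linear relations that hold among the coordinates of $C$ in $S$.

We use the following result \cite[Theorem 2.1]{fk}.

\begin{theorem}[Friedgut and Kalai]\label{thm:fk}
There is an absolute constant $K$ with the following property. Let $\mathcal A$ be an increasing family of subsets of an $N$-element set that is invariant under a transitive group of permutations, and let $g(p)$ be the probability that a $p$-random subset belongs to $\mathcal A$. If $0<\delta<1/2$ and $g(p)>\delta$, then $g(p')>1-\delta$ for all $p'\le1$ with $p'\ge p+K\log(1/(2\delta))/\log N$.
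\end{theorem}

The next lemma and its proof are from \cite{kkmpsu}.

\begin{lemma}\label{lem:erasure}
Let $0<p<1/2$ and $0<\delta<(1/2-p)/3$. Let $C\subseteq\F_2^I$ be a doubly transitive code of sufficiently large length $d$ with $\dim C\ge(1/2-\delta)d$. If $S$ is a $p$-random subset of $I$, then
\[
\E\dim(C^\perp)_S\le\delta d.
\]
\end{lemma}

\begin{proof}
For $v\in I$, let $\ell_v$ be the functional $c\mapsto c(v)$ on $C$. Let $\rk(S)$ be the dimension of the span of $\{\ell_v:v\in S\}$. Then $\dim(C^\perp)_S=|S|-\rk(S)$ and $\rk(I)=\dim C$.

Fix $v\in I$, and let $g(s)$ be the probability that $\ell_v$ lies in the span of the functionals indexed by an $s$-random subset of $I\setminus\{v\}$. By transitivity, $g$ does not depend on $v$. The event in question is increasing, and it is invariant under the stabilizer of $v$, which is transitive on $I\setminus\{v\}$. So Theorem~\ref{thm:fk} applies to $g$.

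If $S_s$ denotes an $s$-random subset of $I$, then
\[
\frac{\mathrm d}{\mathrm ds}\,\E\rk(S_s)=\sum_{v\in I}\E\big[\rk(S_s\cup\{v\})-\rk(S_s\setminus\{v\})\big]=d\,(1-g(s)).
\]
Integrating, we find that
\begin{equation}\label{eq:area}
\dim C=d\int_0^1(1-g(s))\,\mathrm ds\qquad\text{and}\qquad\E\dim(C^\perp)_{S_p}=d\int_0^pg(s)\,\mathrm ds\le d\,g(p).
\end{equation}
Suppose that $g(p)>\delta$. For large $d$, Theorem~\ref{thm:fk} gives $g(s)>1-\delta$ for all $s\ge p+\delta$. The first identity in \eqref{eq:area} then yields $\dim C\le(p+2\delta)d<(1/2-\delta)d$, a contradiction. Hence $g(p)\le\delta$, and the claim follows from the second part of \eqref{eq:area}.
\end{proof}

\subsection{Weight enumerators}
Let $D\subseteq\F_2^J$ be a code. We regard a quadruple $\xi=(u_1,\dots,u_4)\in D^4$ as a function $J\to\F_2^4$, and we write $|\xi|$ for the number of $v\in J$ with $\xi(v)\ne0$. Define
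\[
W(D)=\sum_{\xi\in D^4}3^{-|\xi|}\qquad\text{and}\qquad\theta=\frac{\log6}{\log16}=0.646\ldots.
\]
The following is a case of Samorodnitsky's inequality for an alphabet of size 16; see \cite{sam19,sam20,aho}.

\begin{lemma}\label{lem:weights}
If $D\subseteq\F_2^J$ is a code and $S$ is a $\theta$-random subset of $J$, then
\[
\log_{16}W(D)\le\E\dim D_S.
\]
\end{lemma}

\begin{proof}
We first observe that for every subgroup $H$ of $(\F_2^4)^J$ and every $\eta\in(\F_2^4)^J$,
\begin{equation}\label{eq:coset}
\sum_{\xi\in\eta+H}3^{-|\xi|}\le\sum_{\xi\in H}3^{-|\xi|}.
\end{equation}
Indeed, $3^{-|\xi|}$ is the probability that $\supp\xi$ is contained in a $(1/3)$-random subset $T$ of $J$. For each $T$, the set $\{\xi\in\eta+H:\supp\xi\subseteq T\}$ is either empty or a coset of $\{\xi\in H:\supp\xi\subseteq T\}$. Averaging over $T$ gives \eqref{eq:coset}.

We now argue by induction on $|J|$. For $J=\emptyset$ both sides of the claimed inequality are zero. Otherwise pick $v\in J$, let $J'=J\setminus\{v\}$ and $S'=S\cap J'$, and consider the codes
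\[
D'=\{u|_{J'}:u\in D,\ u(v)=0\}\qquad\text{and}\qquad D''=\{u|_{J'}:u\in D\}.
\]

\emph{Case 1: the indicator vector of $\{v\}$ belongs to $D$.} Then $D=D'\oplus\F_2$, so that
\[
W(D)=(1+15/3)\,W(D')=16^\theta\,W(D').
\]
Also $\E\dim D_S=\theta+\E\dim D'_{S'}$, and the claim follows from the inductive hypothesis for $D'$.

\emph{Case 2: the indicator vector of $\{v\}$ does not belong to $D$.} Then restriction to $J'$ is a bijection from $D$ to $D''$. It follows that $\dim D_S$ equals $\dim D'_{S'}$ if $v\notin S$ and $\dim D''_{S'}$ if $v\in S$, whence
\begin{equation}\label{eq:split}
\E\dim D_S=(1-\theta)\,\E\dim D'_{S'}+\theta\,\E\dim D''_{S'}.
\end{equation}
Under the same bijection, the quadruples $\xi\in D^4$ with $\xi(v)=0$ correspond to the elements of $(D')^4$. Therefore
\[
W(D)=W(D')+\tfrac13\big(W(D'')-W(D')\big).
\]
The index of $(D')^4$ in $(D'')^4$ is at most 16. By \eqref{eq:coset}, the ratio $z=W(D'')/W(D')$ thus lies in $[1,16]$. On this interval we have $1+(z-1)/3\le z^\theta$, since the two sides agree at both endpoints and the right-hand side is concave. Consequently,
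\[
W(D)\le W(D')^{1-\theta}\,W(D'')^\theta.
\]
Taking logarithms and using the inductive hypothesis for $D'$ and $D''$ together with \eqref{eq:split} completes the proof.
\end{proof}

\section{Quadrics of random polynomials}\label{sec:binary}

We begin with an informal description of the construction over $\F_2$. Let $P\colon\F_2^n\to\F_2$ have degree less than $r$ and satisfy $P(0)=0$. Color $x$ red if $P(x)=1$ and blue otherwise. By \eqref{eq:parity}, every $r$-dimensional subspace contains an even number of red points. As it has an odd number of non-zero points, it cannot be red.

If $P$ is chosen uniformly at random, then its restriction to a given subspace is uniformly distributed in a space of dimension $d-1$. The subspace is therefore blue with probability $2^{1-d}$. Nothing has been gained so far, as all the monochromatic instances have merely been moved into one color. However, the absence of red instances depends only on the degree of $P$. So we are free to look for a polynomial that makes blue the rarer color.

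The obvious ways of doing so fail. If $P$ is built from a few random polynomials of degree at most $r/3$, say, then these all vanish on a given subspace with probability $2^{-o(d)}$, and blue instances abound. At degree $r/2$, on the other hand, a random polynomial already has about $d/2$ independent coefficients on each subspace, and we can still multiply two such polynomials. We shall therefore substitute four of them into the elliptic quadratic form
\[
Q\colon\F_2^4\to\F_2,\qquad Q(y)=y_1y_2+y_3^2+y_3y_4+y_4^2.
\]
Let $Z=\{y\in\F_2^4:Q(y)=0\}$. What we need to know about this set is that it is small and that all its non-trivial Fourier coefficients are small.

\begin{lemma}\label{lem:quadric}
We have $\widehat{1_Z}(0)=3/8$ and $|\widehat{1_Z}(\xi)|=1/8$ for all $\xi\ne0$.
\end{lemma}

\begin{proof}
On $\F_2^2$, each of the functions $(-1)^{y_1y_2}$ and $(-1)^{y_3^2+y_3y_4+y_4^2}$ takes one sign three times and the other sign once. Hence all their Fourier coefficients are $\pm1/2$, and their means are $1/2$ and $-1/2$ respectively. So all Fourier coefficients of $(-1)^Q$ are $\pm1/4$, and its mean is $-1/4$. The claim follows from $1_Z=(1+(-1)^Q)/2$.
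\end{proof}

If the colors of different points were independent, a subspace would be blue with probability $(3/8)^d$. They are far from independent, since the four polynomials are determined by their values on a suitable half of the points. The main step of the proof shows that, in the exponent, we may nevertheless treat a proportion $1/(2\theta)=0.773\ldots$ of the points as independent. This is enough, because
\begin{equation}\label{eq:gamma}
\frac{1}{2\theta}\log_2\frac83=\gamma>1.
\end{equation}

\begin{proposition}\label{prop:main}
For every $\e>0$ there is a $\delta>0$ such that the following holds. Let $C\subseteq\F_2^I$ be a doubly transitive code of sufficiently large length $d$ with $\dim C\ge(1/2-\delta)d$, and let $c_1,\dots,c_4$ be independent uniformly random elements of $C$. Then
\[
\Prob\big(Q(c_1(v),\dots,c_4(v))=0\text{ for all }v\in I\big)\le2^{-(\gamma-\e)d}.
\]
\end{proposition}

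\begin{proof}
Choose $0<p<1/2$ with $2p\gamma\ge\gamma-\e/2$, and then choose $\delta>0$ smaller than both $\e/8$ and $(1/2-p)/3$. Write $c(v)=(c_1(v),\dots,c_4(v))$ and $D=C^\perp$, and denote the probability in the statement by $\pi$. Note that $\pi>0$, since all four codewords may be zero.

Let $J$ be any subset of $I$. We discard the conditions at the coordinates outside $J$ and expand the remaining ones by Fourier inversion. This gives
\[
\pi\le\E\prod_{v\in J}1_Z(c(v))=\sum_{\xi\colon J\to\F_2^4}\ \prod_{v\in J}\widehat{1_Z}(\xi(v))\cdot\E(-1)^{\sum_{v\in J}\xi(v)\cdot c(v)}.
\]
Let $u_1,\dots,u_4\in\F_2^J$ be the four components of $\xi$. The last expectation is the product over $i$ of $\E(-1)^{\sum_{v\in J}u_i(v)c_i(v)}$. It equals 1 if all the $u_i$ lie in $D_J$, which we view as a code in $\F_2^J$, and it equals 0 otherwise. By Lemma~\ref{lem:quadric} and the triangle inequality,
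\[
\pi\le\sum_{\xi\in(D_J)^4}\Big(\frac38\Big)^{|J|-|\xi|}\Big(\frac18\Big)^{|\xi|}=\Big(\frac38\Big)^{|J|}\,W(D_J).
\]
We apply Lemma~\ref{lem:weights} to $D_J$. Since $(D_J)_S=D_S$ for $S\subseteq J$, we obtain
\begin{equation}\label{eq:fixedJ}
\log_2\pi\le-|J|\log_2\frac83+4\,\E\dim D_S,
\end{equation}
where $S$ is a $\theta$-random subset of $J$.

Inequality \eqref{eq:fixedJ} holds for every $J$, so we may average it over a $(p/\theta)$-random subset $J$ of $I$. This makes sense because $p<1/2<\theta$. The expected size of $J$ is $pd/\theta$, and $S$ becomes a $p$-random subset of $I$. By \eqref{eq:gamma} and Lemma~\ref{lem:erasure}, we conclude that
\[
\log_2\pi\le-\frac{pd}{\theta}\log_2\frac83+4\delta d=-2p\gamma d+4\delta d\le-(\gamma-\e)d.\qedhere
\]
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $e=\lfloor(r-1)/2\rfloor$, and let $C\subseteq\F_2^{I_r}$ consist of the restrictions of the functions in $\Pol_e(\F_2^r)$ to $I_r=\F_2^r\setminus\{0\}$. Restriction is a bijection from $\Pol_e(\F_2^r)$ to $C$, so
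\[
\dim C=\sum_{j=1}^e\binom rj\ge\frac12\left(2^r-\binom{r}{\lfloor r/2\rfloor}\right)-1=\Big(\frac12-o(1)\Big)d.
\]
The group $\mathrm{GL}_r(\F_2)$ preserves $C$ and acts doubly transitively on $I_r$. Thus for large $r$ we may apply Proposition~\ref{prop:main} to $C$, with $\e/2$ in place of $\e$.

Choose $a_1,\dots,a_4\in\Pol_e(\F_2^n)$ independently and uniformly at random, and set
\[
P=Q(a_1,a_2,a_3,a_4)\qquad\text{and}\qquad A=\{x\in\F_2^n:P(x)=1\}.
\]
Then $P(0)=0$ and $\deg P\le2e<r$. For $x\in(\F_2^n)^r$, let $L_x\colon\F_2^r\to\F_2^n$ be the linear map $v\mapsto\phi_v(x)$.

For every $x$, the function $P\circ L_x$ has degree less than $r$ and vanishes at $0$. By \eqref{eq:parity}, it takes the value 1 an even number of times on $I_r$. Since $d$ is odd, some $\phi_v(x)$ lies outside $A$. Hence $t_{\Pi_r}(A)=0$ for every choice of $a_1,\dots,a_4$.

Next, fix an $x$ for which $L_x$ is injective. By Lemma~\ref{lem:restriction}, the functions $a_i\circ L_x$ restrict to independent uniformly random elements of $C$. Proposition~\ref{prop:main} shows that the points $\phi_v(x)$ all lie in $A^C$ with probability at most $2^{-(\gamma-\e/2)d}$. The proportion of $x$ for which $L_x$ is not injective is at most $2^{r-n}\le2^{-2d}$. For large $r$ it follows that
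\[
\E\,t_{\Pi_r}(A^C)\le2^{-(\gamma-\e/2)d}+2^{-2d}\le2^{-(\gamma-\e)d},
\]
and so some choice of $a_1,\dots,a_4$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Fix $0<\e<1$, let $r$ be large and let $n=\lfloor(\gamma-\e)d/r\rfloor$. Theorem~\ref{thm:binary} provides a 2-coloring of $\F_2^{3d}$ with $\mu\le2^{-(\gamma-\e)d}\le2^{-rn}$ in the notation of Lemma~\ref{lem:sampling}. Hence $R_2(r;2)\ge n+1>(\gamma-\e)d/r$.
\end{proof}

\section{Fields of even order}\label{sec:even}

Let $q=2^h$ be fixed. An $r$-dimensional space over $\F_q$ has dimension $hr$ over $\F_2$, so we now take
\[
e=\left\lfloor\frac{hr-1}{2}\right\rfloor.
\]
Let $C\subseteq\F_2^{I_r}$ be the code obtained by restricting the functions in $\Pol_e(\F_q^r)$ to $I_r$. A function in $\Pol_e(\F_q^r)$ is determined by its restriction, as it vanishes at $0$ and is invariant under scalars. The one new point to check is that this invariance does not make the code too small.

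\begin{lemma}\label{lem:dimension}
The code $C$ is doubly transitive, and $\dim C\ge(1/2-o(1))d$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We identify $I_r$ with the set of 1-dimensional subspaces of $\F_q^r$. The group $\mathrm{GL}_r(\F_q)$ acts doubly transitively on this set and preserves $\Pol_e(\F_q^r)$, which proves the first claim.

Fix a basis of $\F_q$ over $\F_2$, and let $U$ be the set of functions $\F_q^r\to\F_q$ all of whose $h$ coordinates belong to $\Pol_e(\F_q^r)$. Then $U$ is a vector space over $\F_q$ with $|C|^h$ elements, so its dimension over $\F_q$ is $\dim C$. We shall find many monomials in $U$.

The monomials $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ with $\alpha\in\{0,\dots,q-1\}^r$ form a basis of the space of all functions $\F_q^r\to\F_q$. Replacing $x$ by $cx$ multiplies $x^\alpha$ by $c^{\alpha_1+\dots+\alpha_r}$. The functions that are invariant under non-zero scalars therefore have a basis indexed by
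\[
\Lambda=\{\alpha:\alpha_1+\dots+\alpha_r\equiv0\pmod{q-1}\}.
\]
Since the non-zero scalars have $d+1$ orbits on $\F_q^r$, we have $|\Lambda|=d+1$.

Let $s(\alpha)$ be the total number of ones in the binary expansions of $\alpha_1,\dots,\alpha_r$. The monomial $x^\alpha$ is a product of $s(\alpha)$ functions of the form $x_i^{2^j}$, each of which is linear over $\F_2$. So its coordinates have degree at most $s(\alpha)$. It follows that $x^\alpha\in U$ whenever $\alpha\in\Lambda$, $\alpha\ne0$ and $s(\alpha)<hr/2$.

Replacing each $\alpha_i$ by $q-1-\alpha_i$ defines an involution of $\Lambda$ that turns $s(\alpha)$ into $hr-s(\alpha)$. At most $\binom{hr}{\lfloor hr/2\rfloor}=o(d)$ elements of $\Lambda$ have $s(\alpha)=hr/2$, and exactly half of the others have $s(\alpha)<hr/2$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
For $1\le j\le k-1$, let $P_j=Q(a_{j1},a_{j2},a_{j3},a_{j4})$, where the $a_{ji}$ are independent uniformly random elements of $\Pol_e(\F_q^n)$. For $j<k$, let $A_j$ be the set of points $x$ for which $j$ is the least index with $P_j(x)=1$. Let $A_k$ be the set of common zeros of $P_1,\dots,P_{k-1}$. This is a projective coloring.

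For $x\in(\F_q^n)^r$, let $L_x\colon\F_q^r\to\F_q^n$ be the linear map with $L_x(v)=v_1x_1+\dots+v_rx_r$. Each function $P_j\circ L_x$ has degree at most $2e<hr$, vanishes at $0$ and is invariant under non-zero scalars. Since $q-1$ is odd, \eqref{eq:parity} gives
\begin{equation}\label{eq:parityq}
\sum_{v\in I_r}P_j(L_x(v))=\sum_{v\in\F_q^r}P_j(L_x(v))=0.
\end{equation}
As $d=1+q+\dots+q^{r-1}$ is odd, the points $\phi_v(x)$ cannot all lie in $A_j$. Hence $t_{\Pi_r}(A_j)=0$ for all $j<k$.

If $L_x$ is injective, then by Lemma~\ref{lem:restriction} the functions $a_{ji}\circ L_x$ restrict to independent uniformly random elements of $C$. By Lemma~\ref{lem:dimension} and Proposition~\ref{prop:main}, each $P_j\circ L_x$ vanishes on $I_r$ with probability at most $2^{-(\gamma-\e/2)d}$, provided that $r$ is large in terms of $q$ and $\e$. These $k-1$ events are independent. The proportion of $x$ for which $L_x$ is not injective is at most $q^{r-n}\le2^{-2kd}$. Therefore, once $\e d\ge2$,
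\[
\E\,t_{\Pi_r}(A_k)\le2^{-(\gamma-\e/2)(k-1)d}+2^{-2kd}\le2^{-(\gamma-\e)(k-1)d},
\]
and some choice of the $a_{ji}$ gives the desired coloring.
\end{proof}

Corollary~\ref{cor:even} follows by applying Lemma~\ref{lem:sampling} to this coloring with $n=\lfloor(\gamma-\e)(k-1)d/(hr)\rfloor$.

\section{Limits of the construction}\label{sec:limits}

It is natural to try other quadratic forms, possibly in many more variables. The next proposition shows that this cannot raise the exponent above 2. We keep the code $C$ of the previous section.

\begin{proposition}\label{prop:limit}
Let $Q'$ be a quadratic form on $\F_2^m$, and let $c_1,\dots,c_m$ be independent uniformly random elements of $C$. Then $Q'(c_1,\dots,c_m)$ vanishes on $I_r$ with probability at least $2^{-2d}$. For $Q'=Q$, the probability is at least $2^{-3d/2}$.
\end{proposition}

\begin{proof}
The product of two functions in $\Pol_e(\F_q^r)$ has degree less than $hr$, so its sum over $I_r$ vanishes as in \eqref{eq:parityq}. Hence $C\subseteq C^\perp$ and $|C|\le2^{d/2}$. For $Q'=Q$ it suffices that $c_1=c_3=c_4=0$, which happens with probability at least $2^{-3d/2}$.

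In general, an invertible linear change of variables does not alter the distribution of $(c_1,\dots,c_m)$. By the classification of quadratic forms over $\F_2$, we may therefore assume that
\[
Q'(y)=y_1y_2+\dots+y_{2j-1}y_{2j}+N(y),
\]
where $N$ is a quadratic form in at most two of the remaining variables. The corresponding codewords are zero with probability at least $2^{-d}$. Independently of this, for fixed $c_1,c_3,\dots,c_{2j-1}$, the map
\[
(c_2,c_4,\dots,c_{2j})\mapsto c_1c_2+\dots+c_{2j-1}c_{2j}\in\F_2^{I_r}
\]
is linear, and so it vanishes with probability at least $2^{-d}$.
\end{proof}

The true exponent for our coloring thus lies between $\gamma$ and $3/2$. Treating all $d$ points as independent suggests that it is $\log_2(8/3)=1.415\ldots$, but we have not proved this. Our argument loses when it applies the triangle inequality to the Fourier expansion, which forces us to discard almost a quarter of the points.

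The method also relies on the characteristic being 2. In odd characteristic there are analogues of \eqref{eq:parity}, but they exclude the geometry only from a single level set of the polynomial, and for $p\ge5$ a non-constant quadratic polynomial over $\F_p$ has no level set of density $1/2$. We do not know the answer to Question~\ref{qu:main} for any fixed odd $q$.

Proposition~\ref{prop:limit} indicates that a different construction is needed for the following problem, which asks whether the probabilistic bound \eqref{eq:random} is at least of the right order.

\begin{question}
Does $R_2(r;2)\cdot r/2^r$ tend to infinity with $r$?
\end{question}

\end{document}
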